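\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{df}[thm]{Definition}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\be}{{\mathfrak b}}
\newcommand{\el}{{\mathfrak l}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\esi}{\varepsilon}
\newcommand{\ap}{\alpha}
\newcommand{\lb}{\lambda}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\tA}{{\sf A}}
\newcommand{\tB}{{\sf B}}
\newcommand{\tC}{{\sf C}}
\newcommand{\tD}{{\sf D}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Casimir eigenvalues in exterior powers]
{Maximal Casimir eigenvalues in the exterior powers of orthogonal and symplectic Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
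\keywords{Casimir element, exterior algebra, Levi subalgebra, root poset}
\subjclass[2010]{17B20, 17B22, 15A75}

\begin{abstract}
Let $m_k$ be the maximal eigenvalue of the Casimir element of a simple Lie algebra $\g$ in
$\bigwedge^k\g$. In 1965, Kostant found $m_k$ for those $k$ that are dimensions of abelian
subalgebras. We find $m_k$ for every $k$ and every classical $\g$. The answer is a maximum of
explicit expressions attached to the Levi subalgebras of $\g$. The orthogonal and symplectic series
require families of extremal subspaces that have no counterpart in $\mathfrak{sl}_n$. For an arbitrary
simple $\g$, we express $m_k$ through eigenvalues of the Casimir elements of Levi subalgebras.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $\g$ be a complex simple Lie algebra with $N$ positive roots, and let $\cC$ be the Casimir element
of the Killing form. Write $m_k$ for the maximal eigenvalue of $\cC$ in $\bigwedge^k\g$.
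Kostant~\cite{ko65} proved that $m_k\le k$, with equality precisely when $\g$ has a $k$-dimensional
abelian subalgebra. This determines the beginning of the sequence $(m_k)$. Its middle is governed by the
``strange formula'' of Freudenthal--de Vries: one has $m_k\le\frac13\dim\g$, with equality for
$N\le k\le\dim\g-N$. As $m_k=m_{\dim\g-k}$, what remains is the interval between the maximal
dimension of an abelian subalgebra and $N$. For a classical algebra of large rank, this is about a half of all degrees.

Han~\cite{han} showed that $m_k$ increases for $k\le N$ and that the top eigenspaces are generated by
ad-nilpotent ideals of a Borel subalgebra. The value $m_{N-1}$ is found in~\cite{dong}. Kostant's inequality
has been carried over to other modules in~\cite{p01,lm}. For the degree-one part of a $\mathbb Z$-grading,
Panyushev~\cite{p19} went beyond the abelian range: he computed the maximal eigenvalue of the Casimir
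element of a maximal Levi subalgebra in every exterior power, provided that an abelian subspace of
half-dimension exists.

In this article, we settle the original question, for $\bigwedge^k\g$ itself, in all classical series.
Let $\g$ be $\mathfrak{sl}_n$, $\mathfrak{so}_{2n+1}$, $\mathfrak{sp}_{2n}$, or $\mathfrak{so}_{2n}$.
Put $e_i=(i^3-i)/3$ and use the following constants, which depend on the type.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
 & \kappa & \sigma & M_b & N_b & E_b\\ \hline
\tA & 2n   & 0  & b    & b(b-1)/2 & e_b\\
\tB & 4n-2 & -1 & 2b+1 & b^2      & b(4b^2-1)/3\\
\tC & 4n+4 & 1  & 2b   & b^2      & 2b(b+1)(2b+1)/3\\
\tD & 4n-4 & -1 & 2b   & b(b-1)   & 2b(b-1)(2b-1)/3
\end{array}
\]
A decomposition $n=n_1+\dots+n_s+b$, where $n_i\ge1$ and $s,b\ge0$ (with $b=0$ in type $\tA$),
describes a Levi subalgebra of $\g$. We attach to it the integers
\[
   r^0=\sum_{i=1}^s\binom{n_i}{2}+N_b, \qquad E^0=\sum_{i=1}^s e_{n_i}+E_b .
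\]
Let $\mathcal L$ be the set of the following pairs, for all decompositions and all integers $y,z$ in the
indicated ranges.
\begin{itemize}
\item[\sf (O)] $(r^0,\ E^0)$.
\item[\sf (I)] $(r^0+y,\ E^0+(n_1+n_2)y)$, where $s\ge2$ and $0\le y\le n_1n_2$.
\item[\sf (II)] $(r^0+y,\ E^0+(n_1+M_b+\sigma)y)$, where $s,b\ge1$ and $0\le y\le n_1b$.
\item[\sf (III)] $(r^0-y,\ E^0-(M_b+2\sigma)y)$, where $b\ge1$ and $0\le y\le b(b+\sigma)/2$.
\item[\sf (IV)] In type $\tC$ only: $(r^0-1+y,\ E^0-2b-2+(n_1+2b-1)y)$, where $s,b\ge1$ and $0\le y\le n_1$.
\item[\sf (V)] In type $\tB$ only, for $b=0$: the sum of $\bigl(z,\ n_sz+\binom z2\bigr)$, where $0\le z\le n_s$,
and either the pair {\sf (O)} or, if $s\ge3$, a pair {\sf (I)}.
\end{itemize}

\begin{thm}\label{thm:main}
If $\g$ is classical and $0\le k\le N$, then
\[
   m_k=\frac{\dim\g}{3}-\frac2\kappa\,\min\{E\mid (N-k,E)\in\mathcal L\}.
\]
\end{thm}

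The proof also provides an extremal subspace of $\g$. In case {\sf (O)}, it is the nilradical $\n$ of a parabolic
subalgebra. In cases {\sf (I)} and {\sf (II)}, one deletes from $\n$ an abelian subspace lying in a single simple
summand of degree one. In case {\sf (III)}, one adds to $\n$ an abelian subalgebra of the Levi factor.

The bounds $m_k\le\frac13\dim\g$ and $m_k\le k$ give the top eigenvalue of the operator $\cC-\tau\deg$ on
$\bigwedge^\bullet\g$ for $\tau=0$ and $\tau=1$. The next assertion deals with all $\tau\ge0$.

\begin{cl}\label{cor:linear}
If $\g$ is of type $\tA$, $\tC$, or $\tD$ and $\tau\ge0$, then the maximal eigenvalue of $\cC-\tau\deg$ is attained on
the top exterior power of the nilradical of a parabolic subalgebra.
\end{cl}

We obtain these results by minimising a quadratic function on subsets of the root poset. In type $\tA$, this
amounts to minimising the number of triangles in a certain class of graphs with a given number of edges.
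Family {\sf (I)} has the shape familiar from the work of Lov\'asz and Simonovits~\cite{ls}, and our exchange
arguments are in the spirit of Zykov's symmetrisation. That type is the easy one, and it has to be included because of
the Levi factors. The real work concerns types $\tB$, $\tC$, $\tD$, where the roots $\esi_u+\esi_{u'}$
obstruct the exchanges.

We do not get a formula of this kind for the five exceptional algebras, where the determination of $m_k$ is a finite
computation. For them, we have only the reduction to Levi subalgebras in Theorem~\ref{thm:levi}, which holds in all types.

Section~\ref{sect:energy} translates the problem into the language of roots. Section~\ref{sect:blocks} contains
the formulae needed for the classical series. The key structural result is proved in Section~\ref{sect:opt}, and
Theorem~\ref{thm:main} is derived from it in Section~\ref{sect:formula}. Arbitrary simple Lie algebras are
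considered in Section~\ref{sect:levi}.

\section{Casimir eigenvalues and subsets of positive roots}\label{sect:energy}

Fix a Borel subalgebra $\be$, the set of positive roots $\Delta^+$ with its usual partial order, and the set of
simple roots $\Pi$. As in~\cite{p19}, the sum of the elements of $J\subset\Delta^+$ is denoted by $|J|$ and their
number by $\#J$. Put $2\rho=|\Delta^+|$. Choose an invariant inner product and set
$\kappa=(\theta,\theta+2\rho)$, where $\theta$ is the highest root. Then $\cC$ acts on the simple module with
highest weight $\lb$ by $(\lb,\lb+2\rho)/\kappa$, and the strange formula~\cite[47.11]{FdV} reads
$(\rho,\rho)/\kappa=\dim\g/24$. In the classical cases, we take the standard vectors $\esi_1,\dots,\esi_n$
to be orthonormal. This gives the values of $\kappa$ listed above.

For $J\subset\Delta^+$, put $\lb_J=2\rho-|J|$ and define the {\it energy\/} of $J$ by
\[
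   E(J)=3(\rho,|J|)-\tfrac12(|J|,|J|).
\]
Then $(\lb_J,\lb_J+2\rho)=8(\rho,\rho)-2E(J)$ and
\begin{equation}\label{eq:add}
   E(J\cup\{\gamma\})-E(J)=(\gamma,\rho+\lb_J)-\tfrac12(\gamma,\gamma)\qquad(\gamma\notin J).
\end{equation}
Call $J$ {\it optimal\/} if it has the least energy among all subsets of $\Delta^+$ of the same cardinality.
The following lemma goes back to~\cite{ko65}, see also~\cite{han}.

\begin{lm}\label{lm:opt}
If $J$ is optimal and $\#J=N-k$, then $m_k=\frac13\dim\g-\frac2\kappa E(J)$ and $J$ is a lower ideal of $\Delta^+$.
\end{lm}
\begin{proof}
Let $\lb$ be a highest weight of $\bigwedge^k\g$ for which $\|\lb+\rho\|$ is maximal. Since $\lb+\rho$ is strictly
dominant and $k\le N$, there are $k$ distinct positive roots whose sum $\lb'$ satisfies
$(\lb'-\lb,\lb+\rho)\ge0$. Hence $\|\lb_J+\rho\|\ge\|\lb'+\rho\|\ge\|\lb+\rho\|$.
On the weights $\mu$ of a simple module, $\|\mu+\rho\|$ is maximal at the highest weight and only there. Therefore
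$\|\lb_J+\rho\|=\|\lb+\rho\|$, and the wedge product of the root vectors for $\Delta^+\setminus J$ is a
highest weight vector. So the span of these root vectors is $\be$-stable.
\end{proof}

The last assertion holds, with the same proof, for reducible root systems. If $J$ lies in the root system of a standard
Levi subalgebra, then $E(J)$ can be computed in that root system and is additive over its components. Finally,
Kostant's inequality $m_k\le k$ means that
\begin{equation}\label{eq:kostant}
   E(J)\ge E(\Delta^+)-\tfrac\kappa2\,\#(\Delta^+\setminus J)\quad\text{for all } J\subset\Delta^+ .
\end{equation}

\section{Block decompositions in the classical root systems}\label{sect:blocks}

Fix a classical type. Let $\Delta_b^+$ be the set of positive roots that involve only the last $b$ coordinates.
We allow all $b\ge0$; for instance, $\Delta_1^+=\varnothing$ in type $\tD$. One has $\#\Delta_b^+=N_b$ and
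$E(\Delta_b^+)=E_b$. A subset of $\Delta_b^+$ is {\it full\/} if it equals $\Delta_b^+$. The set
$A_i=\{\esi_u-\esi_{u'}\mid u<u'\le i\}$ has energy $e_i$. The symbol $[\mathcal P]$ stands for $1$ if
$\mathcal P$ holds and for $0$ otherwise; thus $[\tC]$ is the indicator of type $\tC$.

\subsection{Rows and cells}
Let $n=i+b$ with $i,b\ge1$, and put $M=M_b$. List the weights of the natural module for the last $b$ coordinates as
\[
  (\eta_1,\dots,\eta_M)=(\esi_{i+1},\dots,\esi_n,\ 0,\ -\esi_n,\dots,-\esi_{i+1}).
\]
Here $0$ occurs only in type $\tB$, and in type $\tA$ the list stops at $\esi_n$. The root $\esi_u-\eta_t$, where
$u\le i$, is called the {\it cell\/} $(u,t)$. Given $T\subset\Delta_b^+$ and {\it row lengths\/}
$0\le\ell_1\le\dots\le\ell_i\le M$, set
\[
  \langle\ell_1,\dots,\ell_i;T\rangle=A_i\cup\{\esi_u-\eta_t\mid u\le i,\ t\le\ell_u\}\cup T .
\]
Write $x_+=\max(x,0)$. Define $P=0$ in type $\tA$, and
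\[
  P=\sum_{u<u'}(\ell_u+\ell_{u'}-M)_+\ \text{ in types $\tB$, $\tD$};\qquad
  P=\sum_{u\le u'}(\ell_u+\ell_{u'}-M)_+\ \text{ in type $\tC$}.
\]

\begin{lm}\label{lm:grid}
Let $q=i+M+\sigma$, $\lb_T=|\Delta_b^+\setminus T|$, and $w_t=q-(\eta_t,\lb_T)$. Then
\begin{equation}\label{eq:grid}
  E\langle\ell_1,\dots,\ell_i;T\rangle=e_i+E(T)+\sum_{u=1}^i\sum_{t=1}^{\ell_u}w_t+P .
\end{equation}
\end{lm}
\begin{proof}
The formula is clear for $J_0=A_i\cup T$. For the cell $\gamma=(u,t)$, one has $(\gamma,\lb_{J_0})=w_t$.
Add the cells in the order of increasing $t$ and, for a fixed $t$, of decreasing $u$. Let $\nu$ be the sum of the
cells added before $\gamma$. By~\eqref{eq:add}, the energy grows by
$w_t+(\gamma,\rho)-(\gamma,\nu)-\frac12(\gamma,\gamma)$.

Suppose that $\eta_t\ne0$. Let $f$ be the number of rows $u'\ne u$ of current length greater than $M-t$
(put $f=0$ in type $\tA$). Then
\[
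  (\gamma,\rho)=i-u+t+\sigma[t>b],\qquad (\gamma,\nu)=(t-1)+(i-u)-f-[t>b].
\]
So the increment is $w_t+f+(1+\sigma)[t>b]$. If $\eta_t=0$, then $(\gamma,\rho)=i-u+t-\frac12$ and
$(\gamma,\nu)=t-1$, so the increment is $w_t+i-u$. In both cases, this is the increment of the right-hand side
of~\eqref{eq:grid}.
\end{proof}

In type $\tD$, a set $J$ is said to be {\it normal\/} if $\esi_u+\esi_n\in J$ implies $\esi_u-\esi_n\in J$.
Any lower ideal becomes normal after applying, if necessary, the automorphism $\esi_n\mapsto-\esi_n$. In the other types,
all sets are regarded as normal. For a normal lower ideal $J$, let $a(J)$ be the largest $a\le n$ with $A_a\subset J$.

\begin{lm}\label{lm:shape}
Let $J$ be a normal lower ideal.
\begin{itemize}
\item[\sf (i)] If $a(J)<n$, then $J=\langle\ell_1,\dots,\ell_i;T\rangle$, where $i\ge1$, $\ell_1=a(J)-i$, and
either $\ell_1=0$ or $T$ is full.
\item[\sf (ii)] If $J=\langle\ell_1,\dots,\ell_i;T\rangle$ and $\ell_i=M$, then $T$ is full.
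\item[\sf (iii)] If $J=\langle\ell_1,\dots,\ell_i;T\rangle$, then $w_1\le\dots\le w_M$. The energy does not
increase if the rows are \emph{balanced}, i.e., replaced by rows of the same total length whose lengths differ by at most $1$.
\end{itemize}
\end{lm}
\begin{proof}
For $u\le i$, the root $\esi_u-\eta_M$ lies above all of $\Delta_b^+$. This gives {\sf (ii)}.

For {\sf (i)}, take the largest $i\le a(J)$ such that $J$ has no root $\esi_u+\esi_{u'}$ with $u,u'\le i$.
Since $J$ is not full, $i\ge1$. Being a normal lower ideal, $J$ has the required form. If $i<a(J)$, then
$\esi_u+\esi_{i+1}\in J$ for some $u\le i+1$, and hence $T$ is full.

For {\sf (iii)}, note that $\lb_T$ is dominant, because it is the sum of an upper ideal. In type $\tD$, normality
also gives $(\esi_n,\lb_T)\ge0$. So the $w_t$ are non-decreasing, and~\eqref{eq:grid} extends to a symmetric convex
function of the row lengths. Such a function does not increase when a cell is moved from a row to a shorter one.
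\end{proof}

\subsection{Ideals containing $A_n$}

\begin{lm}\label{lm:price}
Let the type be $\tB$, $\tC$, or $\tD$, and let $J\supset A_n$ be a lower ideal. Then $E(J)-e_n$ is the sum of the
\emph{prices} of the roots in $J\setminus A_n$. Here any root $\esi_u+\esi_{u'}$ has price $M_n+2\sigma$ and,
in type $\tB$, the root $\esi_u$ has price $2n-u$.
\end{lm}
\begin{proof}
Add the roots one at a time, always keeping a lower ideal. Let $\nu$ be the sum of the roots added before $\gamma$.
The $u$-th coordinate of $3\rho-|A_n|$ is $2n-1-u$ in type $\tD$. It is larger by $3/2$ in type $\tB$ and by $3$ in
type $\tC$. If $\gamma=\esi_u+\esi_{u'}$ with $u<u'$, then $(\gamma,\nu)=2n-1-u-u'$ in type $\tD$, and it is larger
by $2$ in types $\tB$ and $\tC$. If $\gamma=2\esi_u$, then $(\gamma,\nu)=2(n-u)$. If $\gamma=\esi_u$, then
$(\gamma,\nu)=0$. It remains to apply~\eqref{eq:add}.
\end{proof}

\section{The structure of optimal sets}\label{sect:opt}

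\begin{df}
A normal lower ideal $J$ is {\it split\/} if $\Pi\not\subset J$. It is {\it elementary\/} if one of the following holds:
\begin{itemize}
\item[\sf (a)] $J\supset A_n$;
\item[\sf (b)] $J=\langle\ell_1,\dots,\ell_i;T\rangle$, where $T$ is full;
\item[\sf (c)] the type is $\tC$ and $J=\langle\ell_1,\dots,\ell_i;T\rangle$, where $\ell_i\le1$ and
$T=\Delta_b^+\setminus\{2\esi_{i+1}\}$.
\end{itemize}
\end{df}

\begin{thm}\label{thm:structure}
For each $r$ with $0\le r\le N$, some optimal set of cardinality $r$ is split or elementary.
\end{thm}

The proof takes the rest of this section. We fix $r$, use the word `optimal' only for sets of cardinality $r$, and
{\bf assume that no optimal set is split or elementary}. The plan is to find a family of roots that can be added or
removed at a constant cost, and then to trade these roots for others.

\subsection{A normal form}
Let $a$ be the maximum of $a(J)$ over the normal optimal sets, and let $J$ attain it. Since $J$ is not elementary,
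$a<n$ and $J=\langle0,\ell_2,\dots,\ell_a;J'\rangle$ with $J'$ not full, see Lemma~\ref{lm:shape}{\sf (i)}. Balance
the rows. By the maximality of $a$, the first row remains empty. So we may assume that $j$ rows have length $1$ and the
others are empty.

The ideal $J'$ contains all simple roots of $\Delta^+_{n-a}$ and is not full. Hence $n':=n-a-1\ge1$, with $n'\ge2$ in
type $\tD$, and $J'=\langle d;K\rangle$ has one row, of some length $d$, and a remainder $K\subset\Delta_{n'}^+$.

From now on, {\bf the last $n'$ coordinates are renamed} $\esi_1,\dots,\esi_{n'}$. Put $M'=M_{n'}$, and let
$\eta_1,\dots,\eta_{M'}$ be the corresponding weights. For any $0\le j\le a$, $0\le d\le M'$, and
$K\subset\Delta^+_{n'}$, consider the set
\[
   X(j,d,K)=\bigl\langle\,\underbrace{0,\dots,0}_{a-j},\underbrace{1,\dots,1}_{j};\ \langle d;K\rangle\,\bigr\rangle .
\]
It has $\binom a2+j+d+\#K$ elements. Two applications of Lemma~\ref{lm:grid} give
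\begin{equation}\label{eq:X}
   E(X(j,d,K))=e_a+j(a+1+d)+x_1+\dots+x_d+E(K),
\end{equation}
where
\begin{equation}\label{eq:x}
   x_t=M'+1+\sigma-(\eta_t,\lb_K)+2[\tC][t>n'];\qquad x_t=2t+(\esi_t,|K|)\ \text{ if } t\le n' .
\end{equation}

Call the triple $(j,d,K)$ {\it admissible\/} if $X(j,d,K)$ is normal and optimal. We have just seen that admissible
triples exist. Each of them satisfies
\[
   0<j<a\quad\text{and}\quad 0<d<M' .
\]
Indeed, $X(j,d,K)$ is split if $jd=0$, and the case $j=a$ contradicts the choice of $a$. If $d=M'$, then $K$ is full and
$X(j,d,K)$ is elementary. We write
\[
   c=a+1+d .
\]

\begin{lm}\label{lm:ineq}
Any admissible triple satisfies the following inequalities:
\[
 {\sf (i)}\ \ j+d<a;\qquad {\sf (ii)}\ \ x_1<a+1-j;\qquad {\sf (iii)}\ \ x_{d+1}-x_1>d+1;\qquad {\sf (iv)}\ \ x_d<c .
\]
\end{lm}
\begin{proof}
The $x_t$ are non-decreasing by Lemma~\ref{lm:shape}{\sf (iii)}. Since $X(j,d,K)$ is a lower ideal,
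\begin{equation}\label{eq:row}
   \esi_1-\eta_t\in K\quad\text{for } 2\le t\le d .
\end{equation}
Hence $x_1\ge d+1$. We now vary $(j,d)$ in~\eqref{eq:X}, keeping $j+d$ fixed.

{\sf (i)} If $a-j\le d$, pass to $(a,d-a+j)$. The energy changes by at most $(a-j)(d+1-x_1)\le0$. This gives an
admissible triple with first entry $a$, which is impossible.

{\sf (ii)} The set $X(j+d,0,K)$ is not optimal. Therefore $x_1+\dots+x_d<d(a+1-j)$.

{\sf (iii)} Passing to $(j-1,d+1)$ shows that $x_{d+1}\ge a+2+d-j$. Now use {\sf (ii)}.

{\sf (iv)} Passing to $(j+1,d-1)$ shows that $x_d\le a+d-j$.
\end{proof}

For a fixed $d$, the energy~\eqref{eq:X} equals $jc+F(K)$ up to a constant, where
\[
   F(K)=E(K)+(\omega,|K|),\qquad \omega=\eta_1+\dots+\eta_d .
\]
This yields the {\it exchange rule\/} for admissible triples. Adding a root to $K$ raises $F$ by at least $c$, and
deleting a root lowers $F$ by at most $c$. If equality holds and the new set $K'$ is normal, then $(j-1,d,K')$,
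respectively $(j+1,d,K')$, is admissible. In particular, its first entry is again strictly between $0$ and $a$, so the
rule can be iterated.

Choose an admissible triple with {\bf $a(K)$ maximal and, subject to this, $j$ maximal}.

\subsection{The case $a(K)=n'$}
If $K$ is full, then $x_{d+1}-x_1\le2$, contrary to Lemma~\ref{lm:ineq}{\sf (iii)}. So $K$ is not full, and the type
is not $\tA$. Put $h=M'+2\sigma$. Define the {\it cost\/} of $\gamma\in\Delta^+_{n'}\setminus A_{n'}$ to be its price
from Lemma~\ref{lm:price} plus $(\omega,\gamma)$. On lower ideals containing $A_{n'}$, the increments of $F$ are these
costs. All coordinates of $\omega$ are $0$ or $1$, so no cost exceeds $h+2$. Since $K$ is not full, $c\le h+2$.

If $d>n'$, then $(\eta_d,\lb_K)\le0$, and~\eqref{eq:x} gives $x_d\ge h+2$. This contradicts
Lemma~\ref{lm:ineq}{\sf (iv)}. Thus $d\le n'$. The cost of $\esi_u+\esi_{u'}$ is $h+[u\le d]+[u'\le d]$. In type $\tB$,
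the cost of $\esi_u$ is $h+1-u+[u\le d]$. So the cost is non-decreasing along the root order. By the exchange rule and the
maximality of $j$, the set $K\setminus A_{n'}$ consists exactly of the roots of cost less than $c$. There are three
possibilities.

\textbullet\ Suppose that $c\le h$ or $d=n'$. Then $K$ has no root $\esi_u+\esi_{u'}$. In types $\tC$ and $\tD$, the set
$X(j,d,K)$ is therefore split. In type $\tB$, we have $x_t=n'+1+[\esi_t\in K]$ for $t\le n'$, and $x_{n'+1}=2n'+1$.
Hence $x_{d+1}-x_1\le d$, contrary to Lemma~\ref{lm:ineq}{\sf (iii)}.

\textbullet\ Suppose that $c=h+2$ and $d<n'$. The roots outside $K$ are the $\esi_u+\esi_{u'}$ with $u,u'\le d$.
Hence $\lb_K=(d+\sigma)\omega$ and $x_{d+1}-x_1=d+\sigma$. This contradicts the same inequality.

\textbullet\ Suppose that $c=h+1$ and $d<n'$. Add the roots of cost $h+1$ one at a time, keeping a lower ideal. The
exchange rule yields an admissible triple whose third entry is the set $K$ of the previous item, and we get the same
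contradiction.

\subsection{The case $a(K)<n'$}
By Lemma~\ref{lm:shape}{\sf (i)}, $K=\langle\ell_1,\dots,\ell_i;T\rangle$. The symbols $b=n'-i$, $M$, $q$, $w_t$, and $P$
now refer to this presentation, whose cells are the roots $\esi_u-\eta_{i+t}$. Put $\ell=\ell_1=a(K)-i$. Then $\ell<b$,
and $T$ is full if $\ell>0$. By~\eqref{eq:row}, $d\le a(K)=i+\ell$. The contribution of the cell $(u,t)$ to $F$ is
\begin{equation}\label{eq:cell}
    w_t+(\text{the increment of }P)+[u\le d]-(\omega,\eta_{i+t}).
\end{equation}
Here $(\omega,\eta_{i+t})\le[i+t\le d]\le[u\le d]$. So~\eqref{eq:cell} is at least $w_t$.

Call a row {\it long\/} if its length is at least $M-\ell$. Let $p$ be the number of long rows; in type $\tA$, put $p=0$.
Lengthen the rows of length $\ell$ by one cell each, in the order of decreasing $u$. As $\ell<b$, each step raises $F$ by at
most $w_{\ell+1}+p+1$. If this number were at most $c$, we would arrive at an admissible triple with a larger $a(K)$.
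Consequently,
\begin{equation}\label{eq:c}
   c\le w_{\ell+1}+p .
\end{equation}

Note that $w_t\ge w_{\ell+1}$ for all $t$, because either $\ell=0$ or all the $w_t$ equal $q$. Hence, if $p=0$, the
exchange rule allows us to delete all cells of $K$ in turn. The result is a split optimal set. Therefore $p>0$, and the type is
not $\tA$. Moreover, $T$ is full (for $\ell=0$, use Lemma~\ref{lm:shape}{\sf (ii)}), so that $w_t=q$ for all $t$.

Let $u$ be the first row of maximal length $L=\ell_i$. Then $L\ge M-\ell>b$ and $u>1$. Deleting the cell $(u,L)$ does not
change $a(K)$. By the maximality of $j$, it lowers $F$ by less than $c$. Together with~\eqref{eq:cell}
and~\eqref{eq:c}, this gives
\[
   q+\#\{u'\ne u\mid\ell_{u'}+L>M\}+2[\tC]+[u\le d]\ <\ c\ \le\ q+p .
\]
The set in this formula contains the other $p-1$ long rows. It follows that the type is $\tB$ or $\tD$, that $c=q+p$, that
$u>d$, and that $\ell_{u'}+L\le M$ for every row $u'$ that is not long. For such a row,
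$\ell\le\ell_{u'}\le M-L\le\ell$. Thus the rows before $u$ have length $\ell$, and the others have length $M-\ell$.

By~\eqref{eq:x}, $x_t=i+1+\ell_t$ for $t\le i$. So Lemma~\ref{lm:ineq}{\sf (iii)} forces $u=d+1$. We have reached the
following configuration:
\begin{equation}\label{eq:last}
  K=\langle\,\underbrace{\ell,\dots,\ell}_{d},\underbrace{M-\ell,\dots,M-\ell}_{p};\Delta_b^+\rangle,\qquad
  q=d+p+M-1,\quad c=q+p,\quad a=M+2p-2 .
\end{equation}

\subsection{The remaining orthogonal configuration}
First, $p+\ell\ge2$. For if $p=1$ and $\ell=0$, then deleting $\esi_1-\esi_i$ from $K$ lowers $F$ by
$(i-1)+M+2=c+1$, see~\eqref{eq:add}. This violates the exchange rule. Now~\eqref{eq:x} gives
\[
   x_t=q+2-\ell\le c\ \ \text{ for } d<t\le i,\qquad x_t=q+1\le c\ \ \text{ for } i<t\le i+\ell .
\]
If $j\le p+\ell$, then~\eqref{eq:X} shows that $(0,d+j,K)$ is admissible, which is impossible. So
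$j':=j-p-\ell>0$. Put $R=M-2\ell$. Since $x_1=i+1+\ell$, Lemma~\ref{lm:ineq}{\sf (ii)} and~\eqref{eq:last} give
$j'<R-d-2$.

The set $Y=X(0,i+\ell,K)$ has $r-j'$ elements, and $E(Y)\le E(X(j,d,K))-j'c$. It is the union of $A_a$ and the subset
\begin{equation}\label{eq:Y}
   \langle\,\underbrace{\ell,\dots,\ell}_{d+1},\underbrace{M-\ell,\dots,M-\ell}_{p};\Delta_b^+\rangle
\end{equation}
of $\Delta^+_{n-a}$. For~\eqref{eq:Y}, all the coefficients $w_t$ of Lemma~\ref{lm:grid} equal $q+1$.

\textbullet\ {\it Suppose that $d\ge2$ or $j'\le R/2$.} Add $j'$ cells to the first $d+2$ rows of~\eqref{eq:Y} and balance
these rows. Their lengths then exceed $\ell$ by $R+j'$ in total, and
\[
   R+j'\le(d+2)\lfloor R/2\rfloor+[R\text{ is odd}].
\]
So any two of these rows still have total length at most $M$ and contribute nothing to $P$. With each of the other $p-1$ rows,
their contribution to $P$ grows by $j'$. Hence the energy grows by $(q+1)j'+(p-1)j'=cj'$. We have obtained a split optimal
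set, a contradiction.

\textbullet\ {\it Suppose that $d=1$ and $j'>R/2$.} Then $i=p+1$ and $c=a+2=M'-2$. The number $z=a-j-1$ is positive by
Lemma~\ref{lm:ineq}{\sf (i)}. By~\eqref{eq:last}, $z<p+M/2-3$, whence $z\le p+b-3$. The complement of $K$ in
$\Delta^+_{n'}$ has $k_0=\binom i2+M+(p-1)\ell$ elements, and
\[
   \binom{n'}{2}-k_0\ \ge\ (p-1)(b-\ell)+\binom b2-1\ \ge\ p+b-3\ \ge\ z .
\]
So there is a lower ideal $\tilde K\subset\Delta^+_{n'}$ whose complement consists of $k_0+z$ roots of the form
$\esi_u+\esi_{u'}$. Lemma~\ref{lm:price} gives $E(\tilde K)=E_{n'}-c(k_0+z)$. Since $n'\ge3$, we may
apply~\eqref{eq:kostant} to $\Delta^+_{n'}$, for which $\kappa=2c$. This gives $E(K)\ge E_{n'}-ck_0$.

Now take the union of $\tilde K$ and the set $A_{a+1}$ in the first $a+1$ of the original coordinates. It has $r$ elements.
Its energy minus $E(X(j,1,K))$ is at most
\[
   e_{a+1}-e_a-c(j+z)-x_1=a(a+1)-(a+2)(a-1)-x_1=2-x_1\le0 .
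\]
Again we have a split optimal set. This contradiction completes the proof of Theorem~\ref{thm:structure}. \qed

\section{The maximal eigenvalues for the classical series}\label{sect:formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lm:opt}, it suffices to show that every pair in $\mathcal L$ has the form $(\#J,E(J))$, and that in each
cardinality some optimal set gives a pair in $\mathcal L$.

{\sf 1)} Pair {\sf (O)} comes from the positive roots of a Levi subalgebra, whose blocks may be placed in any order. The other
pairs arise if one or two blocks are replaced by one of the following {\it pieces}. Their energies are given by
Lemmas~\ref{lm:grid} and~\ref{lm:price}.
\begin{itemize}
\item[\sf (I)] $\langle\ell_1,\dots,\ell_{n_1};T\rangle$ in type $\tA$ on $n_1+n_2$ coordinates, with $T$ full and $y$ cells.
\item[\sf (II)] $\langle\ell_1,\dots,\ell_{n_1};\Delta_b^+\rangle$ with all $\ell_u\le b$ and $y$ cells. Here $P=0$.
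\item[\sf (III)] $\Delta_b^+$ minus an upper ideal consisting of $y$ roots $\esi_u+\esi_{u'}$.
\item[\sf (IV)] An elementary set of kind {\sf (c)} with $i=n_1$ and $y$ cells. Here $w_1=n_1+2b-1$.
\item[\sf (V)] In type $\tB$, the set $A_{n_s}$ in the last $n_s$ coordinates, together with the $z$ lowest short roots.
\end{itemize}
For pairs {\sf (V)}, a piece {\sf (I)} may be present as well.

{\sf 2)} Every elementary set can be replaced by a full set or a piece, with the same cardinality and no larger energy. This is
clear in type $\tA$ and for kind {\sf (c)}. In types $\tC$ and $\tD$, a set of kind {\sf (a)} is a piece {\sf (III)}. In
type $\tB$, no short root has a higher price than a root $\esi_u+\esi_{u'}$. Taking the short roots first, we replace a set of
kind {\sf (a)} by a piece {\sf (V)} or {\sf (III)}. For kind {\sf (b)}, balance the rows. Then either all $\ell_u\le b$, and we
have a piece {\sf (II)}, or all $\ell_u\ge b$, and we have a set of kind {\sf (a)}.

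{\sf 3)} A split optimal set lies in a proper standard Levi subsystem, and its part in each factor is optimal. Apply
Theorem~\ref{thm:structure} and induction on the number of roots, and then step {\sf 2)}. We obtain an optimal set that is a
union of full sets and pieces, placed in disjoint groups of consecutive coordinates. Only the last group can be of a type other
than $\tA$.

In the pieces {\sf (I)}--{\sf (IV)}, the energy is an affine function of the cardinality. If two such pieces are present,
transfer roots from one to the other, in a direction that does not raise the energy, until one of the two parameters $y$
reaches an end of its range. At that point:
\begin{itemize}
\item a piece {\sf (I)} or {\sf (III)} becomes a union of full sets or a piece {\sf (V)};
\item a piece {\sf (II)} becomes a union of full sets or a set of kind {\sf (a)};
\item a piece {\sf (IV)} becomes the union of a full set and a piece {\sf (III)}, or a set of kind {\sf (a)} or {\sf (b)}.
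\end{itemize}
Apply {\sf 2)} again. Give the pieces {\sf (I)}--{\sf (V)} the weights $1,2,1,3,0$, respectively. Each transfer lowers the
total weight, so the process stops. At the end, at most one of the pieces {\sf (I)}--{\sf (IV)} is left, and a piece {\sf (V)}
can be accompanied only by {\sf (I)}. The resulting optimal set gives a pair in $\mathcal L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Since $m_k\le m_N$, only the degrees $k\le N$ matter. So we have to minimise $E(J)-\frac{\kappa\tau}{2}\#J$ over all
$J\subset\Delta^+$. Take a minimiser as in step {\sf 3)}. Our function is affine in the parameter $y$ of the remaining piece,
so $y$ can be moved to an end of its range. Repeating this as above, we arrive at a union of full sets, because pieces
{\sf (V)} do not occur. Then $\Delta^+\setminus J$ is the set of roots of a nilradical.
\end{proof}

\begin{ex}
For $\mathfrak{so}_8$, one has $N=\kappa=12$, and Kostant's theorem covers $k\le6$. For $r=0,\dots,6$, the minimal energies
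are $0,2,4,6,11,16,20$. Hence
\[
   (m_7,\dots,m_{12})=\bigl(\tfrac{20}3,\ \tfrac{15}2,\ \tfrac{25}3,\ \tfrac{26}3,\ 9,\ \tfrac{28}3\bigr).
\]
The value $m_8$ comes from {\sf (II)} with $n_1=b=2$ and $y=1$. The extremal subspace is the Heisenberg nilradical without
its lowest root space.
\end{ex}

\section{Arbitrary simple Lie algebras and Levi subalgebras}\label{sect:levi}

Now $\g$ is any simple Lie algebra. For $S\subset\Pi$, let $\el_S\oplus\n_S$ be the standard parabolic subalgebra whose Levi
factor has simple roots $\Pi\setminus S$. Let $2\rho_S$ be the sum of the roots of $\n_S$. The {\it $S$-height\/} of a root is
the sum of its coefficients at $S$. The roots of $S$-height $1$ give an $\el_S$-module $\bigoplus_{\ap\in S}V_\ap$, where
$V_\ap$ is simple with lowest weight $\ap$.

Let $\cC_S$ be the Casimir element of $\el_S$ for the Killing form of $\g$. Its eigenvalue on $V_\ap$ is
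$\gamma_\ap=(2\rho_S,\ap)/\kappa$, cf.~\cite{p19}. For $\mathbf j=(j_\ap)_{\ap\in S}$ with $0\le j_\ap\le\dim V_\ap$,
let $\delta_S(\mathbf j)$ be the maximal eigenvalue of $\cC_S$ in $\bigotimes_{\ap\in S}\bigwedge^{j_\ap}V_\ap$. For
$\#S=1$, these are the numbers studied in~\cite{p19}.

\begin{prop}\label{prop:between}
For any upper ideal $I\subset\Delta^+$, there is $S\subset\Pi$ such that $I$ contains all roots of $S$-height at least $2$
and no root of $S$-height $0$.
\end{prop}
\begin{proof}
By a theorem of Shi~\cite{shi}, the conditions $(\gamma,x)>1$ for $\gamma\in I$ and $0<(\gamma,x)<1$ for
$\gamma\in\Delta^+\setminus I$ define a non-empty region. It contains an alcove of the affine Weyl group. The closure of any
alcove contains a point $\varphi$ of the coroot lattice. Thus $(\gamma,\varphi)\ge1$ on $I$, and
$(\gamma,\varphi)\in\{0,1\}$ on $\Delta^+\setminus I$. Take $S=\{\ap\in\Pi\mid(\ap,\varphi)>0\}$.
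\end{proof}

\begin{thm}\label{thm:levi}
For any simple $\g$ and $0\le k\le N$,
\[
   m_k=\max\Bigl\{\frac{8(\rho_S,\rho_S)}{\kappa}-3\sum_{\ap\in S}j_\ap\gamma_\ap+\delta_S(\mathbf j)\Bigr\},
\]
where the maximum is over all $S$ and $\mathbf j$ with $\sum_\ap j_\ap=\dim\n_S-k$.
\end{thm}
\begin{proof}
From the roots of $\n_S$, delete $j_\ap$ roots of each $V_\ap$. Let $\nu$ be the sum of the deleted roots. The remaining $k$
roots have the sum $\lb=2\rho_S-\nu$. The half-sum $\rho_\el=\rho-\rho_S$ of the positive roots of $\el_S$ is orthogonal to
$\rho_S$. Therefore
\[
   (\lb,\lb+2\rho)=8(\rho_S,\rho_S)-3\kappa\sum_{\ap\in S}j_\ap\gamma_\ap+(\nu,\nu-2\rho_\el).
\]
Here $\nu$ ranges over all weights of $\bigotimes_\ap\bigwedge^{j_\ap}V_\ap$. The last summand is maximal at a lowest weight,
and its maximum is $\kappa\,\delta_S(\mathbf j)$. So each expression in braces is at most $m_k$. By Lemma~\ref{lm:opt} and
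Proposition~\ref{prop:between}, the complement of an optimal set arises from this construction, which gives the equality.
\end{proof}

\end{document}
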